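\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bA}{\mathbb A}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Sing}{Sing}

\title[Diagonal $F$-regularity in high codimension]{Diagonal $F$-regularity and symbolic powers in rings that are regular in high codimension}
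\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\delta$ we find an integer $\eta(\delta)$ with the following property. Let $R$ be the coordinate ring of an affine variety of degree at most $\delta$ over an algebraically closed field of characteristic $0$ or $p>\delta$. If $R$ is regular in codimension $\eta(\delta)$, then $I^{(hn)}\subseteq I^n$ for all $n$ and all ideals $I$ whose associated primes have height at most $h$. This is the same bound as for regular rings. We deduce it by proving that $R$ is diagonally $F$-regular in positive characteristic. For Fermat hypersurfaces and general hypersurfaces of degree $d$ in large characteristic, we show that $2d+1$ variables are enough.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{symbolic powers} of an ideal $I$ in a Noetherian ring $R$ are the ideals
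\[
I^{(n)}=\bigcap_{\fp\in\Ass(R/I)} I^nR_\fp\cap R .
\]
Let $h$ be the largest height of an associated prime of $I$. If $R$ is regular, then
\begin{equation}\label{eq:ELS}
I^{(hn)}\subseteq I^n\qquad\text{for all }n\ge1,
\end{equation}
by theorems of Ein--Lazarsfeld--Smith, Hochster--Huneke, Ma--Schwede and Murayama \cite{ELS,HH02,MS,Mur}. The coefficient $h$ cannot be lowered, even for polynomial rings \cite{BH}.

On a singular ring one can ask for a containment $I^{(Cn)}\subseteq I^n$ with $C$ independent of $I$. Huneke, Katz and Validashti found such a constant for isolated singularities \cite{HKV}. Polstra found one for strongly $F$-regular rings \cite{Pol}, and Luo and Polstra gave effective constants for these rings and for klt singularities \cite{LP}. All these constants depend on the singularity, as in general they must. Our subject is the sharp form of the problem.

\begin{question}\label{q:main}
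Which singular rings satisfy \eqref{eq:ELS}, with the same constant as regular rings?
\end{question}

In height one there is a classical geometric criterion. Grothendieck proved that a complete intersection which is regular in codimension three is locally factorial \cite[Exp.~XI]{SGA2}. Its height one primes therefore satisfy $\fp^{(n)}=\fp^n$. We know of no comparable criterion in the literature for larger heights.

The obstacle is that the subadditivity formula for test ideals, on which the usual proofs of \eqref{eq:ELS} rest, fails in singular rings. Carvajal-Rojas and Smolkin isolated a condition that repairs it, called \emph{diagonal $F$-regularity}, and verified it for Segre products of polynomial rings \cite{CRS}. Page, Smolkin and Tucker verified it for a class of Hibi rings \cite{PST}. All these examples are toric. Noting how hard it is to produce more, Smolkin turned to the weaker condition of diagonal $F$-splitting. For strongly $F$-regular rings satisfying it he obtained $\fp^{(2hn)}\subseteq\fp^n$, with applications to determinantal and toric rings \cite{Smo24}.

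We show that diagonal $F$-regularity is automatic once the singular locus is small, whatever the shape of the equations. Recall that $R$ is \emph{regular in codimension $\eta$} if $R_\fp$ is regular for all primes $\fp$ of height at most $\eta$.

\begin{theoremA*}
For every $\delta\ge1$ there is an integer $\eta(\delta)$ with the following property. Let $k$ be an algebraically closed field of characteristic $p>\delta$, and let $R$ be the coordinate ring of an irreducible variety $X\subseteq\bA^m_k$ of degree at most $\delta$. If $R$ is regular in codimension $\eta(\delta)$, then $R$ is diagonally $F$-regular.
\end{theoremA*}

The integer $\eta(\delta)$ does not depend on $m$, on $\dim X$ or on $k$. The variety need not be a cone, and its singularities need not be isolated. We obtain the following answer to Question~\ref{q:main}, which treats all heights at once.

\begin{theoremB*}
Let $R$ be as in Theorem~A, except that $k$ may also have characteristic $0$. Let $I\subseteq R$ be an ideal whose associated primes have height at most $h$. Then
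\[
I^{(s_1+\dots+s_n+hn)}\subseteq I^{(s_1+1)}\cdots I^{(s_n+1)}
\]
for all $n\geq1$ and $s_1,\dots,s_n\ge0$. In particular $I^{(hn)}\subseteq I^n$ for all $n$.
\end{theoremB*}

Both theorems come from a purity statement that holds for every variety of degree at most $\delta$: these properties can fail only along a closed subset of $\Sing X$ all of whose components have codimension at most $\eta(\delta)$. See Theorem~\ref{thm:purity}.

Our value of $\eta(\delta)$ is very large, because it comes from the work of Ananyan and Hochster on Stillman's conjecture \cite{AH}. We have not determined the best value, but it is at least $\delta$ for $\delta\geq2$ (Remark~\ref{rem:sharp}). For general hypersurface cones a linear bound does hold.

\begin{theoremC*}
Let $d\ge2$ and $m>2d$. Let $f\in k[x_1,\dots,x_m]$ be either the Fermat form $x_1^d+\dots+x_m^d$ or a general form of degree $d$. If $k$ is algebraically closed of characteristic $p\ge dm$, then $k[x]/(f)$ is diagonally $F$-regular. The containments of Theorem~B hold in this ring. They also hold over $\mathbb C$, for the Fermat form and for a very general form.
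\end{theoremC*}

Here is the idea of the proofs. For $q=p^e$ and $z\in R$, let $c(z)$ be the ideal generated by the images of $z^{1/q}$ under all $R$-linear maps $R^{1/q}\to R$. In a regular ring $z\in c(z)^{[q]}$. On a singular ring, a suitable Jacobian ideal $J$ satisfies $Jz\subseteq c(z)^{[q]}$; compare \cite{HH02,Tak,Smo20}. Applying this to $n$ factors costs a power of $J$ that grows with $n$. We look instead for an ideal with
\[
Jz\subseteq c(z)^{[q]}J\qquad\text{for all }z.
\]
Such an ideal is paid for only once, however many factors there are. We construct one from the polar forms of the equations of $X$, which are the classical tool for finding linear spaces on a variety.

\section{Background on Cartier algebras and strength}

\subsection*{Global assumptions} The field $k$ is algebraically closed, and all rings are finitely generated $k$-algebras unless we say otherwise. In characteristic $p>0$ we write $q=p^e$.

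\subsection{Strong $F$-regularity}
Set $\cC_e(R)=\Hom_R(F^e_*R,R)$. We regard its elements as additive maps $\psi\colon R\to R$ with $\psi(r^qz)=r\psi(z)$. A domain $R$ is \emph{strongly $F$-regular} if for every $b\ne0$ there are $e>0$ and $\psi\in\cC_e(R)$ with $\psi(b)=1$. Such a $\psi$ then exists for all large $e$. We use the following standard facts.

\begin{proposition}\label{prop:facts}
Suppose that $k$ has characteristic $p>0$.
\begin{enumerate}
\item[(a)] Strong $F$-regularity is a local and open condition. It holds for regular rings and passes to direct summands \cite{HH89}.
\item[(b)] A Gorenstein local ring essentially of finite type over $k$ is strongly $F$-regular if its quotient by some regular sequence is \cite{HH94}.
\item[(c)] Let $S$ be regular, let $f_1,\dots,f_c$ be a regular sequence with product $F$, and let $R=S/(f_1,\dots,f_c)$. For $\psi\in\cC_e(S)$, the map $z\mapsto\psi(F^{q-1}z)$ induces a map $\overline\psi\in\cC_e(R)$. Every element of $\cC_e(R)$ arises in this way \cite{Fed}.
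\item[(d)] A normal, standard graded, $F$-split Gorenstein domain with an isolated singularity and negative $a$-invariant is strongly $F$-regular \cite{FW}.
\end{enumerate}
\end{proposition}

\subsection{Diagonal $F$-regularity}
Following \cite{CRS}, let $\cD^{(n)}_e(R)$ be the set of maps in $\cC_e(R)$ that lift to $R^{\otimes_k n}$ along the multiplication map $R^{\otimes_k n}\to R$. Since $k$ is perfect, $\cC_e(R^{\otimes_k n})$ is spanned by tensor products of maps in $\cC_e(R)$. So $\varphi\in\cD_e^{(n)}(R)$ if and only if there are finitely many $\psi_{j,i}\in\cC_e(R)$ with
\begin{equation}\label{eq:diag}
\varphi(z_1\cdots z_n)=\sum_j\psi_{j,1}(z_1)\cdots\psi_{j,n}(z_n)\qquad\text{for all }z_1,\dots,z_n\in R.
\end{equation}
A domain $R$ is \emph{diagonally $F$-regular} if for every $n$ and every $b\neq0$ there are $e>0$ and $\varphi\in\cD^{(n)}_e(R)$ with $\varphi(b)=1$.

In characteristic $0$, we say that $R$ has \emph{diagonally $F$-regular type} if it has a model $R_A$ over a finitely generated $\bZ$-algebra $A\subseteq k$ whose geometric fibers are diagonally F-regular domains over a dense set of closed points. By generic flatness, this property of the model persists when $A$ is enlarged.

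The next result is due to Carvajal-Rojas and Smolkin for prime ideals \cite{CRS}, and follows the method of \cite{HH02}. We include a proof of the form we need.

\begin{proposition}\label{prop:symbolic}
Let $R$ be a domain that is diagonally $F$-regular or has diagonally $F$-regular type. Then the containments of Theorem~B hold in $R$.
\end{proposition}

\begin{proof}
Let $N=\sum_i(s_i+h)$ and $0\neq g\in I^{(N)}$. Since $k$ is infinite, $h$ general $k$-linear combinations of generators of $I$ generate an ideal $\fq\subseteq I$ that is a reduction of $I$ locally at each $\fp\in\Ass(R/I)$. By prime avoidance there is an element $w$, in none of these primes, such that $g$ is integral over $\fq^NR_w$. Put
\[
J_i=\fq^{s_i+1}R_w\cap R\subseteq I^{(s_i+1)}.
\]
We show that $g\in J_1\cdots J_n$, using only that $\fq$ has $h$ generators and that $g$ is integral over $\fq^NR_w$.

Suppose first that $k$ has characteristic $p$. There is an $r$ with $g^a\in\fq^{N(a-r)}R_w$ for all $a\ge r$. Choose $\varphi\in\cD_e^{(n)}(R)$ with $\varphi(g^{n(r+1)})=1$. The integers $a_i=r+\lceil q(s_i+h)/N\rceil$ have sum at most $q+n(r+1)$. So we can write $g^{q+n(r+1)}=z_1\cdots z_n$ with $z_i\in(g^{a_i})$. By the pigeonhole principle,
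\[
z_i\in\fq^{q(s_i+h)}R_w\subseteq(\fq^{s_i+1})^{[q]}R_w .
\]
Hence $\psi(z_i)\in J_i$ for every $\psi\in\cC_e(R)$. Now \eqref{eq:diag} gives $g=\varphi(z_1\cdots z_n)\in J_1\cdots J_n$.

In characteristic $0$, suppose that $g\notin J_1\cdots J_n$. Spread out $g$, $w$, $\fq$, the $J_i$ and an equation of integral dependence. After enlarging $A$, generic freeness ensures that in every geometric closed fiber:
\begin{itemize}
\item $\fq^{s_i+1}\subseteq J_i$, and $w$ is a nonzerodivisor modulo $J_i$;
\item $g\notin J_1\cdots J_n$.
\end{itemize}
The first condition gives $\fq^{s_i+1}R_w\cap R\subseteq J_i$ in the fiber. In a diagonally $F$-regular fiber, the second condition then contradicts the previous paragraph.
\end{proof}

\subsection{Strength}
The \emph{strength} of a form $G$ of degree at least two is the least $\ell$ such that $G=\sum_{j=1}^\ell a_jb_j$ with $a_j,b_j$ forms of positive degree. A nonzero linear form has infinite strength, and $0$ has strength $0$. The \emph{collective strength} of $G_1,\dots,G_s$ is the least strength of a nontrivial $k$-linear combination of those $G_i$ that have a given degree.

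\begin{theorem}[{Ananyan--Hochster \cite[Theorem A]{AH}; see also \cite{ESS19}}]\label{thm:AH}
There is an integer $a(N,d)$, independent of $k$ and of the number of variables, such that at most $N$ forms of degree at most $d$ with collective strength at least $a(N,d)$ always form a regular sequence.
\end{theorem}

Let $G_1,\dots,G_c\in k[x_1,\dots,x_m]$ be forms of degrees $d_i\ge2$. We say that they \emph{contain $r$ blocks} if, after a linear change of coordinates, setting some variables to zero turns each $G_i$ into
\begin{equation}\label{eq:blocks}
\sum_{b=1}^r x_{i,b,1}\cdots x_{i,b,d_i},
\end{equation}
where all the variables $x_{i,b,j}$ are distinct. The next lemma is a case of the universality theorems of \cite{KZ,BDDE}.

\begin{lemma}\label{lem:universal}
For all $c,d,r$ there is an integer $\beta(c,d,r)$ with the following property. If $k$ has characteristic $0$ or $p>d$, then any $c$ forms of degrees between $2$ and $d$ with collective strength at least $\beta(c,d,r)$ contain $r$ blocks.
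\end{lemma}

\begin{proof}
Let $\rho=r\sum_i d_i$, and let $\zeta_1,\dots,\zeta_\rho$ be vectors of $m$ new variables. Write
\[
G_i\Big(\sum_v s_v\zeta_v\Big)=\sum_{|\alpha|=d_i}s^\alpha G_{i,\alpha}(\zeta).
\]
For $t\in k^\rho$, the substitution $\zeta_v=t_vx$ sends $G_{i,\alpha}$ to $\binom{d_i}{\alpha}t^\alpha G_i(x)$, and these multinomial coefficients are nonzero in $k$. For general $t$, it therefore sends a given nontrivial combination of the $G_{i,\alpha}$ to a nontrivial combination of the $G_i$. Substitution does not increase strength, so the $G_{i,\alpha}$ have collective strength at least that of the $G_i$.

There are at most $N=c(rcd)^d$ forms $G_{i,\alpha}$. Take $\beta=a(N,d)$. Then they form a homogeneous regular sequence, so the map they define to affine space is surjective. Hence some linear map $k^\rho\to k^m$ pulls the $G_i$ back to the forms \eqref{eq:blocks}. This map is injective, because no nonzero directional derivative kills all of those forms.
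\end{proof}

We also need the usual regularization procedure; compare \cite[Theorem B]{AH}.

\begin{lemma}\label{lem:regularize}
Given $c$, $d$ and a function $\Phi\colon\bN\to\bN$, there is an integer $s_0$ with the following property. Any $c$ polynomials of degree at most $d$ lie in a subalgebra $k[G_1,\dots,G_s]$, where $s\le s_0$ and the $G_i$ are forms of degree at most $d$ with collective strength at least $\Phi(s)$.
\end{lemma}

\begin{proof}
Start with the homogeneous components of positive degree of the given polynomials. Suppose the current list has $s$ members and collective strength less than $\Phi(s)$. Then one member can be replaced by at most $2\Phi(s)$ forms of lower degree, without making the subalgebra smaller. If $n_j$ counts the members of degree $j$, this lowers $(n_d,\dots,n_1)$ lexicographically. The process therefore stops. Each such vector has only finitely many possible successors, so K\"onig's lemma bounds the final length in terms of $c$, $d$ and $\Phi$.
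\end{proof}

\section{Absorbing modules}

In this section $k$ has characteristic $p>0$. We call an $R$-module $N$ \emph{$q$-absorbing} if for every $\nu\in N$ there are finitely many $\psi_j\in\cC_e(R)$ and $\nu_j\in N$ with
\begin{equation}\label{eq:absorb}
z\nu=\sum_j\psi_j(z)^q\,\nu_j\qquad\text{for all }z\in R.
\end{equation}
It suffices to check this on generators of $N$. A quotient of a $q$-absorbing module is $q$-absorbing. If $R$ is regular, then $R$ itself is $q$-absorbing, because the projective module $F^e_*R$ has a dual basis.

\begin{lemma}\label{lem:criterion}
Let $R$ be a domain. Suppose that for every $b\ne0$ there are $q=p^e>1$, a $q$-absorbing ideal $J$, elements $g_l\in J$ and maps $\theta_l\in\cC_e(R)$ such that $\sum_l\theta_l(g_lb)=1$. Then $R$ is diagonally $F$-regular.
\end{lemma}

\begin{proof}
Let $g\in J$ and $\theta\in\cC_e(R)$. Applying \eqref{eq:absorb} repeatedly, we find $\psi_{j,i}\in\cC_e(R)$ and $g'_j\in J$, independent of the $z_i$, with
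\[
g\,z_1\cdots z_{n-1}=\sum_j\big(\psi_{j,1}(z_1)\cdots\psi_{j,n-1}(z_{n-1})\big)^qg'_j .
\]
Multiplying by $z_n$ and applying $\theta$ gives
\[
\theta(g\,z_1\cdots z_n)=\sum_j\psi_{j,1}(z_1)\cdots\psi_{j,n-1}(z_{n-1})\,\theta(g'_jz_n).
\]
So $z\mapsto\theta(gz)$ lies in $\cD_e^{(n)}(R)$ for every $n$. The same then holds for $\varphi(z)=\sum_l\theta_l(g_lz)$, and $\varphi(b)=1$.
\end{proof}

In particular, smooth domains are diagonally $F$-regular. For singular rings, identities of the shape \eqref{eq:absorb} will come from Taylor expansion.

\begin{lemma}\label{lem:taylor}
Let $B$ be smooth over $k$, and let $S=B[x_1,\dots,x_m]$. Let $R=S/(f_1,\dots,f_c)$ for a regular sequence $f_1,\dots,f_c$ with product $F$. Let $\zeta$ be a finite set of new variables, and let $\lambda$ be a vector of $m$ linear forms in $k[\zeta]$. Then there are $\psi_j\in\cC_e(R)$ and $\kappa_j\in R[\zeta]$ such that, for all $z\in S$,
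\[
F(x+\lambda)^{q-1}z(x+\lambda)=\sum_j\psi_j(z)^q\kappa_j\qquad\text{in }R[\zeta]/(\zeta)^{[q]}.
\]
\end{lemma}

\begin{proof}
Let $\tau\colon S\to S[\zeta]/(\zeta)^{[q]}$ be the $B$-algebra map with $\tau(x)=x+\lambda$. For $y\in S$ we have $\tau(y)-y\in(\zeta)$, and hence $\tau(y^q)=y^q$. Choose a dual basis of $F^e_*S$, so that $y=\sum_j\chi_j(y)^qu_j$ for all $y\in S$. Then
\[
\tau(F^{q-1}z)=\sum_j\chi_j(F^{q-1}z)^q\,\tau(u_j).
\]
Reduce modulo the $f_i$, and take $\psi_j=\overline{\chi}_j$ as in Proposition~\ref{prop:facts}(c).
\end{proof}

\section{The main theorems}

Let $V$ be a finite set. For each $v\in V$, let $\zeta_v$ be a vector of $m$ variables. The \emph{polar forms} $g_\alpha\in B[x,\zeta]$ of a polynomial $g\in B[x]$ are defined, for $\alpha\in\bN^V$, by
\[
g\Big(x+\sum_{v\in V}s_v\zeta_v\Big)=\sum_\alpha s^\alpha g_\alpha(x,\zeta).
\]
Thus $g_0=g$, and $g_\alpha$ is homogeneous of degree $\alpha_v$ in $\zeta_v$. We write $f_{i,\alpha}$ and $G_{i,\alpha}$ for the polar forms of $f_i$ and $G_i$.

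\begin{lemma}\label{lem:specialize}
Suppose that $G_1,\dots,G_c$ contain $r$ blocks, and use coordinates as in \eqref{eq:blocks}. To some of the pairs $(i,b)$, assign an index $\alpha(i,b)\in\bN^V$ with $|\alpha(i,b)|\le d_i$. Then, after setting suitable variables among $x,\zeta$ to zero, we have
\[
G_{i,\alpha}=\sum_{b\,:\,\alpha(i,b)=\alpha}M_{i,b}\qquad\text{for all }i,\alpha,
\]
where the $M_{i,b}$ are pairwise coprime squarefree monomials.
\end{lemma}

\begin{proof}
Put $\zeta_0=x$ and $s_0=1$. For each assigned pair choose $v_1,\dots,v_{d_i}\in V\cup\{0\}$ with $s_{v_1}\cdots s_{v_{d_i}}=s^{\alpha(i,b)}$. Keep the $(i,b,j)$ coordinate of $\zeta_{v_j}$ for $j=1,\dots,d_i$, and let $M_{i,b}$ be the product of these coordinates. Set all other variables to zero. Then $G_i(x+\sum s_v\zeta_v)$ becomes $\sum_b s^{\alpha(i,b)}M_{i,b}$.
\end{proof}

\begin{lemma}\label{lem:Freg}
Let $B$ be a domain and $y$ a finite set of variables. Let $g_1,\dots,g_N\in B[y]$, where $g_j$ is the sum of a form $H_j\in k[y]$ of degree at least two and terms of lower degree in $y$. Suppose that setting some variables to zero turns each $H_j$ into $M_j+M_j'$, where these $2N$ monomials are squarefree and pairwise coprime. Then $g_1,\dots,g_N$ is a regular sequence and $T=B[y]/(g_1,\dots,g_N)$ is a domain. If $B$ is smooth and $k$ has characteristic $p>0$, then $T$ is strongly $F$-regular.
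\end{lemma}

\begin{proof}
Homogenize the $g_j$ with a new variable $w$, and let $\widetilde T$ be the resulting graded quotient of $B[y,w]$, with $B$ in degree $0$. Let $y'$ be the set of variables that occur in no $M_j$ or $M_j'$. Then $\widetilde T/(w,y')=B\otimes_kC$, where $C$ is the tensor product of the binomial hypersurface rings defined by the $M_j+M_j'$. The ring $C$ is a normal toric complete intersection.

It follows that $w$, $y'$ and the homogenized $g_j$ form a regular sequence in $B[y,w]$. They are homogeneous of positive degree, so they do so in any order. Since $B\otimes_kC$ is a domain, so is $\widetilde T$. The first two assertions now follow from $\widetilde T_w\cong T[w^{\pm1}]$.

Suppose that $B$ is smooth and $p>0$. The ring $C$ is a direct summand of a polynomial ring, so $B\otimes_kC$ is strongly $F$-regular. By Proposition~\ref{prop:facts}(b), $\widetilde T$ is strongly $F$-regular at each prime containing $(y,w)$. The locus where it is not strongly $F$-regular is closed and stable under the grading action. If it were nonempty, it would meet $V(y,w)$. So $\widetilde T$ is strongly $F$-regular, and so is the direct summand $T$ of $\widetilde T_w$.
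\end{proof}

The following theorem is the heart of the paper. It holds in every characteristic.

\begin{theorem}\label{thm:blocks}
Let $c\ge1$ and $d\ge2$, and put
\[
\mu=3(cd)^{d+1},\qquad W=d!,\qquad r(c,d)=\mu^W.
\]
Let $B$ be a smooth domain over $k$, and let $f_1,\dots,f_c\in B[x_1,\dots,x_m]$. Suppose that $f_i$ is the sum of a form $G_i\in k[x]$ of degree $d_i$, with $2\le d_i\le d$, and terms of lower degree in $x$. If $G_1,\dots,G_c$ contain $r(c,d)$ blocks, then $R=B[x]/(f_1,\dots,f_c)$ is diagonally $F$-regular in positive characteristic, and has diagonally $F$-regular type in characteristic $0$.
\end{theorem}

\begin{proof}
In characteristic $0$, the hypotheses pass to all geometric closed fibers of a suitable model. So we may assume that $k$ has characteristic $p>0$. We use coordinates as in \eqref{eq:blocks}. By Lemma~\ref{lem:Freg}, the $f_i$ form a regular sequence and $R$ is a domain. Put $S=B[x]$ and $F=\prod_if_i$.

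\smallskip\noindent\emph{Step 1: the module.}
For each $i$, let $V_i$ be a disjoint union of $d_i$ parts, each of size $\mu^{W/d_i}$. Let $V$ be the disjoint union of the $V_i$. Put $d(v)=d_i$ for $v\in V_i$, and define the \emph{weight} of $\alpha\in\bN^V$ by
\[
\omega(\alpha)=\sum_v\frac{\alpha_v}{d(v)}.
\]
Set
\[
\cE=\{(i,\alpha): 0<|\alpha|\le d_i,\ \omega(\alpha)<1\},\qquad D=\sum_{(i,\alpha)\in\cE}|\alpha|.
\]

We first bound $D$. An index $\alpha$ of weight less than $1$ comes from a list of $l<d$ vertices, taken from sets $V_{i_1},\dots,V_{i_l}$ with $\sum_jW/d_{i_j}\le W-1$. For given $i_1,\dots,i_l$ there are at most $d^l\mu^{W-1}$ such lists. So there are at most $(cd)^d\mu^{W-1}$ indices of weight less than $1$, including $\alpha=0$. Hence
\begin{equation}\label{eq:D}
D\le(cd)^{d+1}\mu^{W-1}=\tfrac13\mu^W.
\end{equation}

Fix $q=p^e$, and let $n_\zeta=m|V|$ be the number of variables $\zeta$. Define
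\[
T=R[\zeta]/(f_{i,\alpha}:(i,\alpha)\in\cE),\qquad Q=T/(\zeta)^{[q]},\qquad t=(n_\zeta-D)(q-1).
\]
Let $Q_t$ be the part of $Q$ of degree $t$ in $\zeta$. We will show that $Q_t$ is a $q$-absorbing $R$-module.

\smallskip\noindent\emph{Step 2: a family of identities.}
For $2\le j\le d$, let $\deg_j$ be the total degree in the $\zeta_v$ with $d(v)=j$. These degrees make $Q$ a $\bZ^{d-1}$-graded ring, with $R$ in degree $0$. Order $\bZ^{d-1}$ first by the weight $\sum_j\deg_j/j$, and then lexicographically by $(\deg_2,\dots,\deg_d)$. This total order is compatible with addition.

For $s\in k^V$, put
\[
\lambda=\sum_vs_v\zeta_v,\qquad \lambda_j=\sum_{d(v)=j}s_v\zeta_v,\qquad \xi_s=\prod_{i=1}^cG_i(\lambda_{d_i})^{q-1}\in k[\zeta].
\]
In $Q$ we have $f_i(x+\lambda)=\sum s^\alpha f_{i,\alpha}$, summed over those $\alpha$ with $|\alpha|\le d_i$ and $\omega(\alpha)\ge1$. Suppose that $\omega(\alpha)=1$ and that $d(v)\ge d_i$ on the support of $\alpha$. Then $1\le|\alpha|/d_i\le1$, so $|\alpha|=d_i$ and $d(v)=d_i$ on the support. The terms of this kind add up to $G_i(\lambda_{d_i})$. Every other term has weight greater than $1$, or has weight $1$ and $\deg_j>0$ for some $j<d_i$. In either case its degree is larger in our order. Thus
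\[
f_i(x+\lambda)=G_i(\lambda_{d_i})+(\text{terms of larger degree})\qquad\text{in }Q.
\]
Likewise $z(x+\lambda)=z+(\text{terms of larger degree})$ for $z\in S$.

Now map the identity of Lemma~\ref{lem:taylor} to $Q$, and take its component in the degree of $\xi_s$. We obtain $\psi_j\in\cC_e(R)$ and $\kappa_j\in Q$ with
\begin{equation}\label{eq:key}
z\,\xi_s=\sum_j\psi_j(z)^q\kappa_j\qquad\text{for all }z\in R,
\end{equation}
where each $\kappa_j$ is homogeneous of the same total degree in $\zeta$ as $\xi_s$.

\smallskip\noindent\emph{Step 3: the $\xi_s$ generate everything in degree $t$.}
Let $\Lambda=k[\zeta]/(\zeta)^{[q]}$. We claim that $\Lambda_t$ lies in the ideal generated by the $\xi_s$.

A \emph{transversal} of $V_i$ is a subset with one vertex in each part. We identify it with its indicator vector in $\bN^V$. There are $\mu^W=r(c,d)$ transversals of $V_i$, so we can assign one block of $G_i$ to each of them. Lemma~\ref{lem:specialize} gives a set $\zeta'$ of variables such that
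\[
G_i(\lambda_{d_i})\equiv\sum_{\alpha\text{ transversal of }V_i}s^\alpha M_\alpha\pmod{\zeta'},
\]
where the $M_\alpha$ are pairwise coprime squarefree monomials in $\zeta$.

Let $\nu$ be a monomial of degree $t$ with all exponents at most $q-1$. Put $\ell=\lfloor q/2\rfloor$. The differences between $q-1$ and the exponents of $\nu$ add up to $D(q-1)$. So at most $2D$ variables have exponent less than $\ell$ in $\nu$. Call a transversal $\alpha$ \emph{good} if $M_\alpha^\ell$ divides $\nu$. By \eqref{eq:D}, each $V_i$ has at least $\mu^W/3>\mu^{W-1}$ good transversals. There are at most $\mu^{W-1}$ ways to choose vertices in all parts of $V_i$ but the first. Hence $V_i$ has two good transversals $\alpha_i\ne\alpha_i'$ that differ only in the first part.

The union of $\alpha_i$ and $\alpha_i'$ contains no other transversal. So if $s$ is supported on the union of all these pairs, then
\[
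\xi_s\equiv\prod_i\big(s^{\alpha_i}M_{\alpha_i}+s^{\alpha_i'}M_{\alpha_i'}\big)^{q-1}\pmod{\zeta'}.
\]
Since $k$ is infinite, the coefficient of each monomial in $s$ lies in the $k$-span of the $\xi_s$. We also have $\binom{q-1}{\ell}=\pm1$ in $k$. So this span contains a form $\sigma+\sigma'$, where
\[
\sigma=\prod_iM_{\alpha_i}^{\ell}M_{\alpha_i'}^{q-1-\ell}\qquad\text{and}\qquad\sigma'\in(\zeta').
\]
As $q-1-\ell\le\ell$, the monomial $\sigma$ divides $\nu$. Modulo the $\xi_s$ we get $\nu\equiv-(\nu/\sigma)\sigma'$. This is a combination of monomials of degree $t$ that have larger degree in $\zeta'$ than $\nu$ does. The claim follows by descending induction on the degree in $\zeta'$.

Consequently the $R$-module $Q_t$ is generated by products $\xi_s\rho$ of degree $t$, with $\rho\in\Lambda$ homogeneous. Multiplying \eqref{eq:key} by $\rho$ gives $z\,\xi_s\rho=\sum_j\psi_j(z)^q\kappa_j\rho$, and $\kappa_j\rho\in Q_t$. So $Q_t$ is $q$-absorbing, for every $q$.

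\smallskip\noindent\emph{Step 4: the splitting.}
Let $\Pi=\prod_{(i,\alpha)\in\cE}f_{i,\alpha}$, which is homogeneous of degree $D$ in $\zeta$. Define an $R$-linear map $\Theta\colon R[\zeta]\to R$ by sending $u$ to the coefficient, in $u\Pi^{q-1}$, of the product of the $(q-1)$st powers of all the variables $\zeta$. This map kills $(\zeta)^{[q]}$. For $(i,\alpha)\in\cE$ we have $f_{i,\alpha}^q\in(\zeta)^{[q]}$, so $\Theta$ also kills the multiples of $f_{i,\alpha}$. Thus $\Theta$ is defined on $Q$, and
\[
J=\Theta(Q_t)
\]
is a $q$-absorbing ideal of $R$. Write $\Pi^{q-1}=\sum_\gamma\pi_\gamma\zeta^\gamma$ with $\pi_\gamma\in S$. Then $J$ contains the image of $\pi_\gamma$ whenever all entries of $\gamma$ are less than $q$.

The ring $T$ is the quotient of $B[x,\zeta]$ by the $f_i=f_{i,0}$ and the $f_{i,\alpha}$ with $(i,\alpha)\in\cE$. The top-degree parts of these equations are the corresponding $G_{i,\alpha}$. Since $2(cd)^d\mu^{W-1}\le r(c,d)$, we can assign two blocks to each equation. By Lemmas~\ref{lem:specialize} and~\ref{lem:Freg}, the equations form a regular sequence and $T$ is a strongly $F$-regular domain.

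Let $b\in S$ be nonzero in $R$. It is nonzero in $T$, because $T/(\zeta)=R$. By Proposition~\ref{prop:facts}(c), there are $q=p^e$ and $\Psi\in\cC_e(S[\zeta])$ such that $\Psi(F^{q-1}\Pi^{q-1}b)$ equals $1$ in $T$. The map $y\mapsto\Psi(y)|_{\zeta=0}$ kills $(\zeta)^{[q]}$. It therefore has the form
\[
\sum_\gamma y_\gamma\zeta^\gamma\longmapsto\sum_\gamma\theta_\gamma(y_\gamma)\qquad\text{with }\theta_\gamma\in\cC_e(S),
\]
where the second sum runs over those $\gamma$ with all entries less than $q$. Setting $\zeta=0$, we find
\[
\sum_\gamma\overline{\theta}_\gamma(\pi_\gamma b)=1\qquad\text{in }R .
\]
Lemma~\ref{lem:criterion}, applied to the ideal $J$ for this $q$, completes the proof.
\end{proof}

We now pass to arbitrary equations. The use of regularization here is modeled on \cite{AH,ESS21}.

\begin{theorem}\label{thm:purity}
For all $c\geq1$ and $d\ge2$ there is an integer $\eta(c,d)$ with the following property. Let $k$ have characteristic $0$ or $p>d$. Let $X\subseteq\bA^m_k$ be an irreducible component, with its reduced structure, of the zero set of $c$ polynomials of degree at most $d$. Then there is a closed subset $Z\subseteq\Sing X$ such that:
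\begin{enumerate}
\item[(a)] every irreducible component of $Z$ has codimension at most $\eta(c,d)$ in $X$;
\item[(b)] $X\setminus Z$ is covered by affine open sets whose coordinate rings are diagonally $F$-regular, or have diagonally $F$-regular type if $k$ has characteristic $0$.
\end{enumerate}
If $X$ is regular in codimension $\eta(c,d)$, then $Z$ is empty and $k[X]$ itself has the property in \textup{(b)}.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:regularize} to the given polynomials, with
\[
\Phi(s)=s+\max_{1\le c'\le s}\beta\big(c',d,r(c',d)\big).
\]
Let $\eta(c,d)$ be the resulting bound $s_0$, and let $G_1,\dots,G_s$ be the resulting forms. We may assume that the linear ones are $G_1=x_1,\dots,G_j=x_j$. For $i>j$, let $\overline G_i$ be the image of $G_i$ modulo $x_1,\dots,x_j$. This reduction lowers the collective strength by at most $j$. By Lemma~\ref{lem:universal}, the $\overline G_i$ contain $r(s-j,d)$ blocks, provided that $s>j$. In particular $G_1,\dots,G_s$ is a regular sequence, so $G\colon\bA^m\to\bA^s$ is faithfully flat.

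Let $Y\subseteq\bA^s$ be the closure of $G(X)$, with coordinate functions $y_1,\dots,y_s$. If $Y_0$ is a nonempty affine open subset of $Y$ with coordinate ring $B$, then the scheme $G^{-1}(Y_0)$ has coordinate ring
\begin{equation}\label{eq:relative}
B[x_{j+1},\dots,x_m]\big/\big(G_i(y_1,\dots,y_j,x_{j+1},\dots,x_m)-y_i: i>j\big).
\end{equation}
The top-degree parts of these equations are the $\overline G_i$. Taking $Y_0=Y$, Lemma~\ref{lem:Freg} shows that $G^{-1}(Y)$ is integral. It contains $X$. It also lies in the zero set of the given polynomials, since they belong to $k[G_1,\dots,G_s]$. As $X$ is a component of that zero set, we conclude that $X=G^{-1}(Y)$.

Put $Z=G^{-1}(\Sing Y)$. The map $X\to Y$ is faithfully flat. Hence $Z\subseteq\Sing X$, and each component of $Z$ has the same codimension in $X$ as some component of $\Sing Y$ has in $Y$. This codimension is at most $s$, which proves (a). For smooth $Y_0$, Theorem~\ref{thm:blocks} applies to \eqref{eq:relative} if $s>j$, and \eqref{eq:relative} is smooth if $s=j$. This proves (b).

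Finally, if $X$ is regular in codimension $\eta(c,d)$, then $Z$ is empty by (a). In that case $Y$ is smooth, and we may take $Y_0=Y$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
The case $\delta=1$ is that of a polynomial ring, so let $\delta\ge2$. Replacing $\bA^m$ by the affine span of $X$, we may assume that $X$ has codimension $c\le\delta-1$. The images of $X$ under general linear projections to $\bA^{\dim X+1}$ are hypersurfaces of degree at most $\delta$, and their equations cut out $X$ as a set. So $X$ is a component of the zero set of $c$ general linear combinations of these equations. Take $\eta(\delta)=\eta(\delta-1,\delta)$, and apply Theorem~\ref{thm:purity} and Proposition~\ref{prop:symbolic}.
\end{proof}

\begin{remark}
By \cite[Proposition 3.4]{CRS}, the rings of Theorem~A satisfy
\[
\fa^{t_1+\dots+t_n}\subseteq\tau(\fa^{t_1})\cdots\tau(\fa^{t_n})
\]
for all nonzero ideals $\fa$ and all $t_i\ge0$ with integral sum. For these rings, then, the weak subadditivity formula of \cite[Theorem A]{Smo24} holds with any number of factors and with no perturbation of the exponents.
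\end{remark}

\begin{remark}\label{rem:sharp}
The bound must depend on the degree. Let $\delta\geq2$ and $h=\delta-1$, and consider
\[
R=\mathbb C[u,v,y_1,\dots,y_h]/(uv-y_1^\delta-\dots-y_h^\delta).
\]
This ring has degree $\delta$ and is regular in codimension $h$. The prime $\fp=(u,y_1,\dots,y_h)$ has height $h$, and $u\in\fp^{(\delta)}$. So $u^h\in\fp^{(h\delta)}$. Mapping $R$ onto $\mathbb C[u]$ shows that $u^h\notin\fp^{\delta}$. Thus $\eta(\delta)\ge\delta$.

Some restriction on the characteristic is also needed in Theorem~A. The form $x_1^{p+1}+\dots+x_m^{p+1}$ defines an isolated singularity that is not $F$-split for any $m$.
\end{remark}

\section{Applications to hypersurfaces}

For a graded isolated singularity, there is a much simpler absorbing ideal, namely a power of the maximal ideal. In this section $S=k[x_1,\dots,x_m]$ and $\fm=(x_1,\dots,x_m)$. We consider forms $f$ of degree $d\ge2$ with the following property:
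\begin{equation}\label{eq:inj}
\text{multiplication by $f$ is injective on $[S/\fm^{[p]}]_j$ for all $j<d(p-1)$.}
\end{equation}
This is an open condition on $f$. It forces the diagonal $F$-threshold of $S/(f)$ to equal $m-d$; see \cite{BRRS} for that invariant in the case of determinants and Pfaffians.

\begin{proposition}\label{prop:graded}
Let $m>2d$ and $p\ge dm$. If $f$ defines a smooth projective hypersurface and satisfies \eqref{eq:inj}, then $R=S/(f)$ is diagonally $F$-regular.
\end{proposition}

\begin{proof}
Put $a=m-d$, so that $a>d$. By \eqref{eq:inj} we have $f^{p-1}\notin\fm^{[p]}$. So $R$ is $F$-split, and it is strongly $F$-regular by Proposition~\ref{prop:facts}(d).

The ring $S/\fm^{[p]}$ is Gorenstein with socle degree $m(p-1)$. Dualizing \eqref{eq:inj} shows that $R/\fm^{[p]}R$ vanishes in degrees above $a(p-1)$. Iterating, we find that $F^e_*R$ is generated by forms of degree at most $a(q-1)$.

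Let $\chi$ be the standard homogeneous generator of $\cC_e(S)$. For a form $u$, put $\psi_u(z)=\chi(f^{q-1}uz)$. By Proposition~\ref{prop:facts}(c) and the previous paragraph, the $R$-module $\cC_e(R)$ is generated by the $\psi_u$ with $\deg u\le a(q-1)$. For homogeneous $z$ we have
\begin{equation}\label{eq:degree}
q\deg\psi_u(z)=\deg z+\deg u-a(q-1).
\end{equation}

Let $\fa$ be the ideal of those $g\in R$ that satisfy an identity $gz=\sum_j\psi_j(z)^qg_j$ for all $z$, with $\psi_j\in\cC_e(R)$ and $g_j\in R$. Put $t=dq+dm$. We claim that $R_{\ge t}\subseteq\fa$.

Write $y_l=\partial f/\partial x_l$. Apply Lemma~\ref{lem:taylor} with $\lambda=(\zeta_1,\dots,\zeta_m)$, and take the part of degree $q-1$ in $\zeta$. This shows that $\fa$ contains the coefficients of
\[
\Big(\sum_ly_l\zeta_l\Big)^{q-1}=\prod_{i<e}\Big(\sum_ly_l^{p^i}\zeta_l^{p^i}\Big)^{p-1}.
\]
Up to units, these coefficients are the products $\prod_{i<e}M_i^{p^i}$, where each $M_i$ is a monomial of degree $p-1$ in the $y_l$.

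Every monomial in the $y_l$ of degree at least $p^e+mp^{e-1}$ is divisible by such a product. Indeed, by the pigeonhole principle it is divisible by $M_{e-1}^{p^{e-1}}$ for some $M_{e-1}$. The quotient has degree at least $p^{e-1}+mp^{e-1}$, and we continue by induction.

The $y_l$ form a regular sequence, so $S$ is generated over $k[y_1,\dots,y_m]$ in degrees at most $m(d-2)$. A form of degree at least $t$ is therefore an $S$-linear combination of monomials in the $y_l$ of degree at least $dq/(d-1)$. This number is at least $q+mq/p$, because $p\ge dm$. The claim follows.

Now let $g$ be a form of degree at least $t$. Rewriting its identity in terms of our generators gives
\[
gz=\sum_u\psi_u(z)^qg_u\qquad\text{with }\deg u\le a(q-1).
\]
By \eqref{eq:degree}, we may replace $g_u$ by its component of degree $\deg g+a(q-1)-\deg u$, which is at least $t$. Hence $R_{\ge t}$ is a $q$-absorbing ideal.

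Finally, let $0\ne b\in R$ have top-degree part $b'$. For all large $q$, strong $F$-regularity gives a form $u$ with $\psi_u(b')=1$. By \eqref{eq:degree}, $\deg u=a(q-1)-\deg b'$, and $\psi_u$ kills the lower-degree parts of $b$. So $\psi_1(ub)=1$. Since $a>d$, we have $u\in R_{\ge t}$ once $q$ is large. Lemma~\ref{lem:criterion} applies.
\end{proof}

It remains to verify \eqref{eq:inj} in one example. We use the well-known tensor product rule for Jordan blocks in characteristic $p$; compare \cite{HM}.

\begin{lemma}\label{lem:fermat}
If $m>2d$ and $p\ge dm$, then $f=x_1^d+\dots+x_m^d$ satisfies \eqref{eq:inj}.
\end{lemma}

\begin{proof}
Let $T$ be a variable of degree $d$. A \emph{string} of length $\ell\le p$ is a graded $k[T]$-module that is a shift of $U_\ell=k[T]/(T^\ell)$. Its \emph{center} is the average of its lowest and highest degrees. We let $T$ act on tensor products by $T\otimes1+1\otimes T$.

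The module $U_2\otimes U_p$ is a sum of two strings of length $p$. For $\ell<p$, the module $U_2\otimes U_\ell$ has at most two generators, and $T^\ell(1\otimes1)=\ell\,T\otimes T^{\ell-1}\ne0$. So it is a sum of strings of lengths $\ell+1$ and $\ell-1$, both centered at the sum of the centers of the factors.

By induction, $U_2^{\otimes n}$ is a sum of strings, each of which has length $p$ or is centered at the sum of the centers. Moreover, $U_\ell$ is a summand of $U_2^{\otimes(\ell-1)}$ for $\ell\le p$. By the Krull--Schmidt theorem, every tensor product of strings has a decomposition of the same kind.

Let $T$ act on $k[x_i]/(x_i^p)$ by $x_i^d$. This module is a sum of strings with centers at least $(p-d)/2$. The tensor product of these modules is $S/\fm^{[p]}$, with $T$ acting by $f$. The kernel of $T$ is spanned by the top elements of its strings. For a string of length $p$, the top has degree at least $d(p-1)$. For any other string it has degree at least $m(p-d)/2$. This is also at least $d(p-1)$, because $(m-2d)p\ge md$.
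\end{proof}

\begin{proof}[Proof of Theorem C]
For $p\ge dm$, the Fermat form is smooth and satisfies \eqref{eq:inj}. Both conditions are open, so they also hold for a general form. Now apply Propositions~\ref{prop:graded} and~\ref{prop:symbolic}.

Over $\mathbb C$, the Fermat ring has diagonally $F$-regular type, by the case just proved. Suppose next that the coefficients of $f$ are algebraically independent over $\mathbb Q$, and let $A$ be the polynomial ring they generate over $\bZ$. For each $p\geq dm$, the forms to which Proposition~\ref{prop:graded} applies make up a dense open subset of the fiber of $\operatorname{Spec}A$ over $p$. So $S/(f)$ has diagonally $F$-regular type. Proposition~\ref{prop:symbolic} applies in both cases.
\end{proof}

The cones in Theorem~C have minimal exponent $m/d>2$. The counterexamples in Remark~\ref{rem:sharp} have minimal exponent $1+h/\delta<2$. This suggests a criterion with no reference to the degree, which our methods do not decide.

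\begin{question}
Does \eqref{eq:ELS} hold on every complex hypersurface whose minimal exponent is greater than $2$?
\end{question}

\end{document}
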